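# Separation dimension equals line-graph boxicity: a proof by listing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad proved that the separation dimension of a hypergraph equals the boxicity of its line graph. We give a two-paragraph proof that uses only the definitions. To turn boxes into vertex orders, write out the edges in the order in which their boxes end, and delete repeated vertices. This replaces the clique regions, the Helly property and the linear extensions of the original proof.

## 1. The theorem

Let $H=(V,E)$ be a finite hypergraph. Throughout, "two edges" means two distinct edges.

A linear order of $V$ *separates* two disjoint edges if all vertices of one precede all vertices of the other. The *separation dimension* $\pi(H)$ is the least number of linear orders of $V$ such that every two disjoint edges are separated by at least one of them.

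The *line graph* $L(H)$ has vertex set $E$, with two edges adjacent when they intersect. A *box* in $\mathbb R^k$ is a product of $k$ closed intervals $[a,b]$ with $a\le b$. The *boxicity* $\operatorname{box}(G)$ is the least $k$ such that $G$ is the intersection graph of a family of boxes in $\mathbb R^k$. Complete graphs have boxicity $0$.

**Theorem** ([1, Theorem 1]). *Every finite hypergraph $H$ satisfies*
$$\pi(H)=\operatorname{box}(L(H)).$$

By definition, each side is $0$ exactly when no two edges are disjoint. It therefore suffices to prove that, for each $k\ge1$, the following are equivalent.

* **Orders.** There are $k$ linear orders of $V$, not necessarily distinct, such that every two disjoint edges are separated by at least one of them.
* **Boxes.** The edges can be given boxes in $\mathbb R^k$ so that two edges are disjoint if and only if their boxes are disjoint.

In [1], boxicity is defined to be at least $1$, although $\pi(H)$ may be $0$. Under that convention the identity must be read as $\operatorname{box}(L(H))=\max\{1,\pi(H)\}$. The same equivalence proves this form.

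## 2. Previous work and what is new

The identity appears in the preprint [2], in [1], and in the journal version [3]. The simplest proof for all hypergraphs that I know of is the one in [1]. It first uses Roberts's lemma [7] to express boxicity through intersections of interval graphs. To pass from orders to boxes, it takes the interval spanned by each edge in each order. To pass from boxes to orders, it does the following on each axis.

1. For each vertex, it forms a *clique region* by intersecting the intervals of all edges containing that vertex.
2. It applies the Helly property of intervals to show that these regions are nonempty.
3. It takes a linear extension of the left-to-right partial order on the regions.
4. It deduces separation of the edges from the containment of the regions in the intervals.

Caoduro and Sebő give another route for graphs; see [4, Section 5] and the full paper [5]. They relate vertex orders to maximal interval-order subgraphs of the complement of the line graph. Their framework rests on the Cozzens–Roberts covering formulation of boxicity and on Olariu's ordering characterization of interval graphs [6], which comes from sorting intervals by right endpoint.

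The contribution here is a direct proof that **Boxes** implies **Orders** for arbitrary hypergraphs. It writes the orders down explicitly and verifies them with one chain of inequalities, using none of the results above.

The ingredients are familiar. Sorting by right endpoint is classical, and ordering the elements of a sequence of sets by first appearance is folklore in poset dimension theory. Since [4, 5] also use the right-endpoint order, I claim no priority for the construction in the special case of graphs. The other implication is the construction of [1], stated directly in terms of boxes.

## 3. Proof

Two boxes are disjoint exactly when, on some axis, one ends strictly before the other begins.

**Orders imply boxes.** Place each vertex at the point of $\mathbb R^k$ whose $i$th coordinate is its position in the $i$th order. Give each edge the smallest box containing its vertices. (An empty edge gets any box disjoint from all the others.) Intersecting edges get boxes with a common point. Disjoint edges are separated by some order, so they get disjoint boxes.

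**Boxes imply orders.** For each axis, make an order of $V$ as follows.

> List the edges in the order in which their boxes end on that axis, breaking ties arbitrarily. Write out their vertices, edge by edge, skipping vertices already written. Append any isolated vertices.

Let $e$ and $f$ be disjoint edges. On some axis, the box of one of them, say $e$, ends before the box of the other begins. On that axis, every edge $g$ listed up to and including $e$ satisfies
$$\operatorname{end}(g)\le \operatorname{end}(e)<\operatorname{start}(f).$$
So the box of $g$ misses the box of $f$, and $g$ contains no vertex of $f$. Hence all of $e$ is written before any of $f$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**An example.** Represent the edges $ab,bc,cd,da$ of a 4-cycle by the bottom, right, top and left sides of a square, respectively. On the horizontal axis, $da$ ends first and the others tie. The list $da,ab,bc,cd$ gives the order $d,a,b,c$, which separates $da$ from $bc$. On the vertical axis, the list $ab,bc,cd,da$ gives $a,b,c,d$, which separates $ab$ from $cd$.

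**What has been simplified.** The proof in [1] was already elementary, and it can be shortened by choosing a point in each clique region and sorting those points. That version still has to locate every vertex in space, and it needs the Helly property to do so. Our proof of this direction gives the vertices no coordinates and never looks for a common point of several intervals. The construction does not even read the left endpoints. It needs only the $k$ sorted lists of edges, and it makes one pass through each.

**Relation to the original orders.** The orders we construct are among those permitted in [1]. This is unavoidable for any construction that preserves all the left-to-right separations on an axis. Indeed, for non-isolated vertices $u$ and $v$, the clique region of $u$ lies strictly to the left of that of $v$ exactly when
$$\min_{e\ni u}\operatorname{end}(e)<\max_{f\ni v}\operatorname{start}(f).$$
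This says that some edge containing $u$ ends before some edge containing $v$ begins, which forces $u$ to precede $v$. The listing satisfies all these constraints without our having to define the regions or prove that the constraints are consistent.
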